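\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,bm,braket,a4wide}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\numberwithin{equation}{section}
\newcommand{\G}{\mathcal{G}^{(\beta)}}

\title{\textbf{A short proof that the Bethe Ansatz states of the GL$(n)$ five vertex model generate the double $\beta$-Grothendieck polynomials}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
J.~Guo's expansion of the nested Bethe Ansatz states of the GL$(n)$ asymmetric five vertex model in double $\beta$-Grothendieck polynomials is derived directly from the recursion defining these polynomials. The proof needs no Yang-Baxter equation, no commutation relations and no Cauchy identity. It also applies to partial flag varieties.
\end{abstract}
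\tableofcontents

\section{Introduction}

The wave functions of integrable spin chains often turn out to be polynomials known from Schubert calculus. For the asymmetric five vertex chain, which describes the quantum cohomology and quantum K-theory of Grassmannians, they are the factorial Grothendieck polynomials \cite{GK}. J.~Guo \cite{Guo} extended this picture to a GL$(n)$ chain associated with flag varieties. He proved that, in the complete flag case, the components of its nested Bethe Ansatz state are the double $\beta$-Grothendieck polynomials $\G_w$ of Fomin and Kirillov \cite{FK}. The purpose of this paper is to give a short proof of that theorem.

The proof in \cite{Guo} has two stages. The first evaluates one ordered product of creation operators, through six lemmas on their matrix elements and the commutation relations coming from the Yang-Baxter equation. As noted there, this stage can also be carried out with the lattice model of \cite{BFHTW}; related models appear in \cite{BS,Mot}. The second stage treats the nested state, which is a sum over all orderings of the creation operators. It reorders each term, converts the generalized Cauchy identity of \cite{BFHTW} into an interpolation formula, and then changes basis to products of elementary symmetric polynomials.

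We work instead with the generating function $\Gamma_N(\bm x;\bm t)$ of the $\G_w$ in the degenerate Hecke algebra. The definition of the $\G_w$ says that interchanging $x_i$ and $x_{i+1}$ multiplies $\Gamma_N$ on the right by an R-matrix. This one relation settles both stages. Moving the variables into place one at a time writes $\Gamma_N$ as a product of R-matrices, which describes all orderings of the creation operators at once. Moreover, the R-matrix in the relation depends on neither $N$ nor $\bm t$, so the ratio $\Gamma_N(\bm x;\bm t)\,\Gamma_{N-1}(\bm x;\bm\sigma)^{-1}$ is symmetric in $\bm x$. Evaluating the ratio at $\bm x=\bm\sigma$ is the whole nesting step.

The facts about $\Gamma_N$ in Lemmas \ref{exchange} and \ref{product} are known, and we prove them to keep the argument self-contained. The generating function and its product form are due to Fomin and Kirillov \cite{FK}. Its specializations at permuted variables were identified with products of R-matrices by Lascoux, Leclerc and Thibon \cite{LLT}, who also explain the link with Newton interpolation; see also \cite{BR}. N.~Fan and P.~Guo \cite{FG} showed that the product formula, in its pipe dream form, follows from divided differences alone. The telescoping in our proof of Lemma \ref{product} is close to an argument of Nadeau, Spink and Tewari \cite{NST} for Schubert polynomials. What is new here, as far as we know, is the treatment of the nested state by the symmetric ratio.

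With the notation of the following sections, we prove these statements.
\begin{itemize}
\item The ordered product of creation operators has the expansion (Theorem \ref{thm1}, which is \cite[Theorem 4.7]{Guo})
\[
B_{N-1}(\sigma_1)\cdots B_1(\sigma_{N-1})\ket{\Omega^{(0)}}=\sum_{w\in S_N}\G_w(\bm\sigma;\ominus\bm t)\ket{\omega_Nw^{-1}}.
\]
\item If $e_l(\bm\sigma^{(i)})=e_l(x_1,\dots,x_{N-i})$ for all $i$ and $l$, the nested Bethe Ansatz state has the expansion (Theorem \ref{thm2}, which is \cite[Theorem 4.12]{Guo})
\[
\ket{\psi^{(0)}}=\sum_{w\in S_N}\G_w(\bm x;\ominus\bm t)\ket{\omega_Nw^{-1}}.
\]
\item The corresponding expansion holds for every partial flag variety (Theorem \ref{thm3}). This was stated as an expectation in the last remark of \cite{Guo}.
\end{itemize}
These expansions do not depend on the Bethe Ansatz equations, whose derivation and interpretation in \cite[Sec.~3]{Guo} we do not revisit.

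Sec.~\ref{sec:model} sets up the model and computes products of creation operators. Sec.~\ref{sec:Groth} completes the proof of the first two statements, and Sec.~\ref{sec:partial} contains the extension to partial flags. The appendix recalls the definition of the $\G_w$ and the standard basis of the degenerate Hecke algebra, which are the only facts we quote.

\section{The GL$(n)$ five vertex model and its Bethe Ansatz states}\label{sec:model}

Scalars are taken in any commutative ring containing $\beta$ and the parameters below, in which $1+\beta z$ is invertible for each parameter $z$. We write
\[
x\ominus y=\frac{x-y}{1+\beta y},\qquad \ominus y=0\ominus y .
\]
Let $V$ have basis $\ket0,\dots,\ket{n-1}$. The R-matrix of \cite{Guo} acts on $V\otimes V$ by
\[
R(x,y)\ket{c,d}=\big(1+\delta_{c<d}\,\beta(x\ominus y)\big)\ket{d,c}+\delta_{c>d}\,(x\ominus y)\ket{c,d}.
\]
Equivalently, if $P$ is the flip of the two factors, then
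\begin{equation}\label{Rh}
R(x,y)=P\big(1+(x\ominus y)h\big),\qquad
h\ket{c,d}=\begin{cases}\ket{d,c},&c>d,\\ 0,&c=d,\\ \beta\ket{c,d},&c<d.\end{cases}
\end{equation}
On a tensor power of $V$, let $h_i$ be $h$ acting on the factors $i$ and $i+1$, and put
\[
r_i(z)=1+zh_i .
\]

Consider a chain of $N$ sites with parameters $\bm t=(t_1,\dots,t_N)$, and an auxiliary copy $V_a$ of $V$. The creation operators and the pseudo vacuum are
\[
B_c(\sigma)={}_a\!\bra{0}R_{aN}(\sigma,t_N)\cdots R_{a1}(\sigma,t_1)\ket{c}_a,\qquad \ket{\Omega^{(0)}}=\ket{0,\dots,0}.
\]
Fix $N=k_0>k_1>\dots>k_{n-1}>0$ and parameters $\bm\sigma^{(m)}=(\sigma^{(m)}_1,\dots,\sigma^{(m)}_{k_m})$ for $1\le m\le n-1$. The nested Bethe Ansatz state \cite{KR,Guo} is defined by recursion on $n$. For $n=1$ it is the pseudo vacuum. For $n>1$ it is
\begin{equation}\label{Bethe}
\ket{\psi^{(0)}}=\sum_{c_1,\dots,c_{k_1}=1}^{n-1}\braket{c_1,\dots,c_{k_1}|\psi^{(1)}}\,B_{c_1}(\sigma^{(1)}_1)\cdots B_{c_{k_1}}(\sigma^{(1)}_{k_1})\ket{\Omega^{(0)}}.
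\end{equation}
Here $\ket{\psi^{(1)}}$ is the Bethe Ansatz state, with parameters $\bm\sigma^{(2)},\dots,\bm\sigma^{(n-1)}$, of the GL$(n-1)$ chain that has $k_1$ sites and $\bm\sigma^{(1)}$ in place of $\bm t$. The letters of this smaller chain are renamed $1,\dots,n-1$, which does not affect \eqref{Rh}.

For $1\le a\le N-1$, set
\begin{equation}\label{L}
L_a(\sigma)=r_{N-1}(\sigma\ominus t_{N-a})\cdots r_{a+1}(\sigma\ominus t_2)\,r_a(\sigma\ominus t_1).
\end{equation}

\begin{lem}\label{BB}
For $k<N$ and any letters $c_1,\dots,c_k$,
\[
B_{c_1}(\sigma_1)\cdots B_{c_k}(\sigma_k)\ket{\Omega^{(0)}}=L_1(\sigma_1)\cdots L_k(\sigma_k)\ket{c_1,\dots,c_k,0,\dots,0}.
\]
\end{lem}
\begin{proof}
List the $k$ auxiliary spaces first and the $N$ sites after them. Each time an R-matrix acts, absorb its flip $P$ by interchanging its two spaces in the list. The auxiliary spaces then move to the right past all the sites, the $k$th one first, and the $a$th one meets site $j$ in the positions $a+j-1$ and $a+j$. By \eqref{Rh}, the left hand side is therefore
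\[
E\,\prod_{a=1}^{k}\Big[r_{a+N-1}(\sigma_a\ominus t_N)\cdots r_a(\sigma_a\ominus t_1)\Big]\Big(\ket{c_1,\dots,c_k}\otimes\ket{\Omega^{(0)}}\Big),
\]
where $a$ increases from left to right and $E=1^{\otimes N}\otimes\bra{0}^{\otimes k}$. For $p<N$ we have $Eh_p=h_pE$. For $p\ge N$ we have $Eh_p=0$, because every basis vector occurring in the image of $h$ has a nonzero second letter. So moving $E$ to the right deletes exactly the factors $r_p$ with $p\geq N$, and this gives the right hand side.
\end{proof}

\section{Expansion in double $\beta$-Grothendieck polynomials}\label{sec:Groth}

In this section $n=N$ and $k_i=N-i$. Let $\omega_N$ be the longest element of $S_N$, and write $\ket{w}=\ket{w(1)-1,\dots,w(N)-1}$ for $w\in S_N$. Let $H_N$ be the degenerate Hecke algebra, with generators $u_i$ and basis $u_w$.

The $i$th letter of $\ket{\omega_Nw^{-1}}$ is $N-w^{-1}(i)$. It exceeds the next letter exactly when $l(s_iw)>l(w)$, and interchanging the two letters replaces $w$ by $s_iw$. Comparing \eqref{Rh} with \eqref{Hecke}, we see that the bijection $u_w\mapsto\ket{\omega_Nw^{-1}}$ turns left multiplication by $u_i$ into $h_i$. Thus $H_N$ acts on the span of these states, with
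\begin{equation}\label{reg}
u_w\ket{\omega_N}=\ket{\omega_Nw^{-1}}.
\end{equation}
We use the symbols $r_i(z)$ and $L_a(\sigma)$ also for the corresponding elements of $H_N$. From $u_i^2=\beta u_i$ we get
\begin{equation}\label{inv}
r_i(x\ominus y)\,r_i(y\ominus x)=1 .
\end{equation}
Define the generating function
\[
\Gamma_N(\bm x;\bm t)=\sum_{w\in S_N}\G_w(\bm x;\ominus\bm t)\,u_w .
\]
In the next two lemmas the variables are independent indeterminates. The resulting identities have only denominators of the form $1+\beta z$, so they can be specialized freely.

\begin{lem}\label{exchange}
For $1\le i\le N-1$,
\[
\Gamma_N(\dots,x_{i+1},x_i,\dots;\bm t)=\Gamma_N(\bm x;\bm t)\,r_i(x_{i+1}\ominus x_i).
\]
\end{lem}
\begin{proof}
Let $\bar\partial_i=\partial_i^\beta+\beta=(1+\beta x_i)\partial_i$, so that $s_if=f+(x_{i+1}\ominus x_i)\bar\partial_if$. It suffices to show that $\bar\partial_i\Gamma_N=\Gamma_Nu_i$. If $l(ws_i)<l(w)$, then $\bar\partial_i\G_w=\G_{ws_i}+\beta\G_w$ by \eqref{Gdef}. Otherwise $\G_w=\partial_i^\beta\G_{ws_i}$ is symmetric in $x_i,x_{i+1}$, and $\bar\partial_i\G_w=0$. In both cases this is the coefficient of $u_w$ in $\Gamma_Nu_i$, by \eqref{Hecke}.
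\end{proof}

\begin{lem}\label{product}
We have $\Gamma_N(\bm t;\bm t)=1$ and
\begin{equation}\label{FK}
\Gamma_N(\bm x;\bm t)=L_1(x_1)L_2(x_2)\cdots L_{N-1}(x_{N-1}).
\end{equation}
\end{lem}
\begin{proof}
By \eqref{Gdef}, every coefficient of $\Gamma_N$ is obtained by applying operators $\partial_i^\beta$ to
\[
g(\bm x):=\G_{\omega_N}(\bm x;\ominus\bm t)=\prod_{a+j\le N}(x_a\ominus t_j).
\]
This has two consequences.

First, $\Gamma_N$ does not depend on $x_N$. Indeed, $g$ has degree at most $N-a$ in each $x_a$, and $\partial_i^\beta$ preserves these bounds: if $f$ obeys them, then $(1+\beta x_{i+1})f$ has degree at most $N-i$ in each of $x_i,x_{i+1}$, and $\partial_i$ lowers this bound by one.

Second, $\Gamma_N(\bm t;\bm t)$ is a scalar $\gamma$. For $w\neq1$, fewer than $l(\omega_N)$ operators are applied to $g$. So $\G_w(\bm x;\ominus\bm t)$ is a combination of the polynomials $g(x_{v(1)},\dots,x_{v(N)})$ with $v\ne\omega_N$, whose coefficients have only differences $x_a-x_b$ in their denominators. All these polynomials vanish at $\bm x=\bm t$, since $g(t_{v(1)},\dots,t_{v(N)})\neq0$ requires $v(a)>N-a$ for all $a$, that is, $v=\omega_N$.

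Now let $F_a=\Gamma_N(x_1,\dots,x_a,t_1,\dots,t_{N-a};\bm t)$, so that $F_0=\gamma$ and $F_{N-1}=\Gamma_N(\bm x;\bm t)$. In $F_{a-1}$ we may replace the $N$th argument $t_{N-a+1}$ by $x_a$. Moving $x_a$ to the left past $t_{N-a},\dots,t_1$ with Lemma \ref{exchange} then gives $F_a=F_{a-1}L_a(x_a)$. Hence
\[
\Gamma_N(\bm x;\bm t)=\gamma\,L_1(x_1)\cdots L_{N-1}(x_{N-1}).
\]
The product on the right has only $l(\omega_N)$ factors $1+zu_i$, so its coefficient of $u_{\omega_N}$ is either zero or the product of all the $z$'s, which is $g$. The coefficient on the left is $g$, so $\gamma=1$.
\end{proof}

From now on we omit the irrelevant argument $x_N$ of $\Gamma_N$. Lemmas \ref{BB} and \ref{product} together say that, for every ordering $c_1,\dots,c_{N-1}$ of $1,\dots,N-1$,
\begin{equation}\label{key}
B_{c_1}(\sigma_1)\cdots B_{c_{N-1}}(\sigma_{N-1})\ket{\Omega^{(0)}}=\Gamma_N(\bm\sigma;\bm t)\ket{c_1,\dots,c_{N-1},0}.
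\end{equation}

\begin{thm}\label{thm1}
For any $\bm\sigma=(\sigma_1,\dots,\sigma_{N-1})$,
\[
B_{N-1}(\sigma_1)\cdots B_1(\sigma_{N-1})\ket{\Omega^{(0)}}=\sum_{w\in S_N}\G_w(\bm\sigma;\ominus\bm t)\ket{\omega_Nw^{-1}}.
\]
\end{thm}
\begin{proof}
Take $c_a=N-a$ in \eqref{key} and use \eqref{reg}.
\end{proof}

\begin{thm}\label{thm2}
Suppose that the elementary symmetric polynomials satisfy
\[
e_l(\sigma^{(i)}_1,\dots,\sigma^{(i)}_{N-i})=e_l(x_1,\dots,x_{N-i}),\qquad 1\le i\le N-1,\quad 1\le l\le N-i .
\]
Then the Bethe Ansatz state \eqref{Bethe} is
\[
\ket{\psi^{(0)}}=\sum_{w\in S_N}\G_w(x_1,\dots,x_{N-1};\ominus t_1,\dots,\ominus t_{N-1})\ket{\omega_Nw^{-1}}.
\]
\end{thm}
\begin{proof}
By \eqref{reg}, the claim is that $\ket{\psi^{(0)}}=\Gamma_N(\bm x;\bm t)\ket{\omega_N}$. We use induction on $N$, the case $N=1$ being trivial. Write $\bm\sigma=\bm\sigma^{(1)}$ and $\bm x=(x_1,\dots,x_{N-1})$. The inductive hypothesis gives $\ket{\psi^{(1)}}=\Gamma_{N-1}(\bm x;\bm\sigma)\ket{N-1,\dots,1}$. Regarding $H_{N-1}$ as the subalgebra generated by $u_1,\dots,u_{N-2}$, we obtain from \eqref{Bethe} and \eqref{key}
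\begin{equation}\label{step}
\ket{\psi^{(0)}}=\Gamma_N(\bm\sigma;\bm t)\,\Gamma_{N-1}(\bm x;\bm\sigma)\ket{\omega_N}.
\end{equation}
For the moment let $\bm x,\bm\sigma,\bm t$ be independent, and consider
\[
Q(\bm x)=\Gamma_N(\bm x;\bm t)\,\Gamma_{N-1}(\bm x;\bm\sigma)^{-1}.
\]
The inverse exists by \eqref{FK} and \eqref{inv}. By Lemma \ref{exchange}, interchanging $x_i$ and $x_{i+1}$ for $i\le N-2$ multiplies both $\Gamma_N$ and $\Gamma_{N-1}$ on the right by the same invertible element. So $Q$ is symmetric in $\bm x$. Its coefficients are therefore polynomials in the $e_l(\bm x)$, divided by a power of $\prod_a(1+\beta x_a)$, which is also such a polynomial. Imposing $e_l(\bm x)=e_l(\bm\sigma)$ now gives
\[
Q(\bm x)=Q(\bm\sigma)=\Gamma_N(\bm\sigma;\bm t),
\]
because $\Gamma_{N-1}(\bm\sigma;\bm\sigma)=1$. Thus the product in \eqref{step} is $Q(\bm x)\,\Gamma_{N-1}(\bm x;\bm\sigma)=\Gamma_N(\bm x;\bm t)$.
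\end{proof}

\begin{example}
For $N=3$, Eq.~\eqref{step} reads $\ket{\psi^{(0)}}=\Gamma_3(\sigma_1,\sigma_2;\bm t)\,r_1(x_1\ominus\sigma_1)\ket{2,1,0}$. Over a field, the hypothesis of Theorem \ref{thm2} says that $(x_1,x_2)$ is $(\sigma_1,\sigma_2)$ or $(\sigma_2,\sigma_1)$. In the first case the factor $r_1$ equals $1$. In the second case it interchanges the two arguments of $\Gamma_3$. Either way the result is $\Gamma_3(x_1,x_2;\bm t)\ket{2,1,0}$.
\end{example}

\begin{remark}
The ring of scalars is arbitrary, and the parameters need not be distinct. In particular, Theorem \ref{thm2} holds modulo the ideal generated by the differences $e_l(\bm\sigma^{(i)})-e_l(x_1,\dots,x_{N-i})$, as is needed when the variables are read as Chern roots. With no relations imposed, iterating \eqref{key} gives
\[
\ket{\psi^{(0)}}=\Gamma_N(\bm\sigma^{(1)};\bm t)\,\Gamma_{N-1}(\bm\sigma^{(2)};\bm\sigma^{(1)})\cdots\Gamma_2(\bm\sigma^{(N-1)};\bm\sigma^{(N-2)})\ket{\omega_N}.
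\]
\end{remark}

\section{Partial flag varieties}\label{sec:partial}

We return to arbitrary $N=k_0>k_1>\dots>k_{n-1}>k_n=0$. Let $\mu$ be the weakly decreasing word in which the letter $m$ occurs $k_m-k_{m+1}$ times, and let $w\mu=(\mu_{w^{-1}(1)},\dots,\mu_{w^{-1}(N)})$. Let $S^\mu\subset S_N$ consist of the permutations that increase on each block of equal letters of $\mu$. Every rearrangement of $\mu$ is $w\mu$ for exactly one $w\in S^\mu$. The following standard fact replaces \eqref{reg}.

\begin{lem}\label{module}
The assignment $u_i\mapsto h_i$ defines an action of $H_N$ on the span of the rearrangements of $\mu$. The state $u_w\ket\mu$ is $\ket{w\mu}$ for $w\in S^\mu$, and zero otherwise.
\end{lem}
\begin{proof}
Define a linear surjection by $p(u_w)=\ket{w\mu}$ for $w\in S^\mu$ and $p(u_w)=0$ otherwise. It suffices to check that $p(u_iu_w)=h_ip(u_w)$. If $w\notin S^\mu$, both sides vanish, since left multiplication by $u_i$ removes no inversion. For $w\in S^\mu$, put $a=w^{-1}(i)$ and $b=w^{-1}(i+1)$. If $a>b$, then $\mu_a<\mu_b$ and both sides are $\beta\ket{w\mu}$. If $a<b$, both sides are $\ket{s_iw\mu}$ when $\mu_a>\mu_b$, and zero when $\mu_a=\mu_b$.
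\end{proof}

\begin{thm}\label{thm3}
If $e_l(\bm\sigma^{(m)})=e_l(x_1,\dots,x_{k_m})$ for $1\le m\le n-1$ and $1\le l\le k_m$, then
\[
\ket{\psi^{(0)}}=\sum_{w\in S^\mu}\G_w(\bm x;\ominus\bm t)\ket{w\mu}.
\]
Each coefficient is symmetric in every block of variables $x_{k_{m+1}+1},\dots,x_{k_m}$.
\end{thm}
\begin{proof}
We show that $\ket{\psi^{(0)}}=\Gamma_N(\bm x;\bm t)\ket\mu$ by induction on $n$. For $n=1$ every $h_i$ annihilates $\ket\mu$, and the claim follows from \eqref{FK}. For $n>1$, write $k=k_1$ and $\bm\sigma=\bm\sigma^{(1)}$. The factors $L_a$ with $a>k$ fix $\ket{\psi^{(1)}}\otimes\ket{0,\dots,0}$, since they act on zeros only. So Lemmas \ref{BB} and \ref{product} and the inductive hypothesis give
\[
\ket{\psi^{(0)}}=\Gamma_N(\sigma_1,\dots,\sigma_k,x_{k+1},\dots,x_{N-1};\bm t)\,\Gamma_k(\bm x;\bm\sigma)\ket\mu .
\]
The ratio $\Gamma_N(\bm x;\bm t)\,\Gamma_k(\bm x;\bm\sigma)^{-1}$ is symmetric in $x_1,\dots,x_k$ by Lemma \ref{exchange}. As in Theorem \ref{thm2}, it therefore equals the first factor above, and the claim follows. Finally, if $\mu_i=\mu_{i+1}$ and $w\in S^\mu$, then $\G_w=\partial_i^\beta\G_{ws_i}$ is symmetric in $x_i,x_{i+1}$.
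\end{proof}

\appendix
\section{The double $\beta$-Grothendieck polynomials and the degenerate Hecke algebra}

Let $s_i\in S_N$ be the simple transpositions and $l(w)$ the length of $w$. On polynomials in $\bm x=(x_1,\dots,x_N)$, let $s_i$ interchange $x_i$ and $x_{i+1}$, and set
\[
\partial_if=\frac{f-s_if}{x_i-x_{i+1}},\qquad \partial_i^\beta f=\partial_i\big((1+\beta x_{i+1})f\big).
\]
The operators $\partial_i^\beta$ satisfy the braid relations, so there is a unique family of polynomials $\G_w(\bm x;\bm y)$, $w\in S_N$, such that \cite{FK}
\begin{equation}\label{Gdef}
\G_{\omega_N}=\prod_{a+j\le N}(x_a+y_j+\beta x_ay_j),\qquad
\G_{ws_i}=\partial_i^\beta\G_w\quad\text{if }l(ws_i)<l(w).
\end{equation}
They do not involve $y_N$. For $y_j=\ominus t_j$, the factor $x_a+y_j+\beta x_ay_j$ equals $x_a\ominus t_j$.

The algebra $H_N$ is generated by $u_1,\dots,u_{N-1}$, subject to the braid relations and $u_i^2=\beta u_i$. It has a basis $\{u_w\}_{w\in S_N}$, where $u_w$ is the product of the generators along any reduced word of $w$, and \cite[Secs.~7.1--7.3]{Hum}
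\begin{equation}\label{Hecke}
u_iu_w=\begin{cases}u_{s_iw},&l(s_iw)>l(w),\\ \beta u_w,&l(s_iw)<l(w),\end{cases}
\qquad
u_wu_i=\begin{cases}u_{ws_i},&l(ws_i)>l(w),\\ \beta u_w,&l(ws_i)<l(w).\end{cases}
\end{equation}

\end{document}
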